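\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\Fc{{\mathcal F}}
\def\Pc{{\mathcal P}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\f{{\mathbf f}}
\def\mM{{\tt M}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{The bit size of the multiplicity structure\\ of an isolated singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}
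\maketitle

\begin{abstract}
We determine how many bits are needed to write down the multiplicity
structure of an isolated singular root. Suppose that integer polynomials
in $n$ variables, of logarithmic norm at most $h$, have a root of
multiplicity $\delta$ at the origin. Our first result is that the
coefficients of the inverse system have at most
$nh\,\delta^{O(\log\log\delta)}$ bits, whatever the number and the degrees
of the equations. When the Jacobian has fixed corank $\kappa$, the
exponent of $\delta$ is $\ln\kappa+O(1)$, where Macaulay matrices give
$\kappa+O(1)$. The same bounds hold for the number of bits that separate
the root from all other roots. They extend to algebraic roots and give a
deterministic certification of the multiplicity structure in almost
polynomial time. Our second result is that both bounds are sharp up to the
implied constants, already for square systems. In particular, the
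multiplicity structure is described by polynomially many parameters, but
these parameters need not have polynomially many bits.
\end{abstract}

\section{Introduction}

Two questions lie behind this paper. The first comes from exact
certification. Hauenstein, Mourrain and Szanto \cite{HMS15,HMS17} showed
that an isolated root $\xi$ of multiplicity $\delta$, together with the
entries $\nu$ of the multiplication matrices of its local algebra, is a
simple root of an exact system in at most $n+n\delta(\delta-1)/2$
unknowns. An exact representation of $(\xi,\nu)$ can then be used to
certify the root and its multiplicity structure. Such a certificate has
few coordinates, but its cost also depends on their length. One would like
to know how much longer $\nu$ can be than the equations and the root.

The second question is numerical. A method that treats $\xi$ as a root of
multiplicity exactly $\delta$ has to distinguish it from the neighbouring
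roots. For a simple rational root, Cramer's rule shows that polynomially
many bits are enough. For a multiple root in many variables, the general
bounds that we know of involve the B\'ezout number or the size of a
Macaulay matrix. One would like to know what the multiplicity alone
allows.

We show that the two questions have the same answer. In the worst case the
number of bits is multiplied by $\delta^{\Theta(\log\log\delta)}$. This is
much less than the classical estimates, and it is more than any polynomial.

\medskip
\textbf{Related work.}

The inverse system is the left kernel of a Macaulay matrix
\cite{Mac16,DZ05} with $\binom{n+o+1}{n}$ rows, where $o<\delta$ is the
nil-index. Hadamard's inequality bounds the bit size of its coefficients
by this number times $h$. Eliminating the regular part of the system
replaces $n$ by the breadth $\kappa$, the corank of the Jacobian. In terms
of $\delta$, the resulting bound is $2^{O(\delta)}$ in general,
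$\delta^{O(\log\delta)}$ for square systems, and $\delta^{\kappa+O(1)}$ for
fixed breadth. The multiplicity operators of Binyamini and Novikov
\cite{BN15}, which give effective division and separation estimates, are
minors of such matrices. Their degree is $\binom{n+\delta}{n}-\delta$.

The integration method \cite{Mou97,MM11} avoids large matrices and uses a
polynomial number of field operations; see \cite{LZ12} for breadth one. It
solves one linear system for each order, with coefficients taken from the
previous solution, so a direct estimate of the bit size is exponential in
$o$. The method of \cite{MMS23} certifies the multiplicity structure of a
nearby system, which is a different problem from ours.

Arithmetic intersection theory gives height bounds for the Nullstellensatz
\cite{KPS01} and for radical triangular sets \cite{DS04}. Like the
separation bounds of \cite{EMT10}, they depend on global degrees, which
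can be as large as $d^n$ for equations of degree $d$. For non-radical
triangular sets, Dahan \cite{Dah17} points out that the usual height of
varieties is not available, and gives bounds in terms of the heights of
the primary components, taken as input. Schost and St-Pierre \cite{SSP23}
bound the heights of non-radical Gr\"obner bases in two variables.

Our proofs use some known ideas. Generic sections are controlled by the
theorem of Eakin and Sathaye \cite{ES76}. Higher order terms are removed by
a geometric series, as in the Weierstrass division of \cite{BN15}. The fact
that an integer matrix has few large invariant factors is a standard tool
in exact linear algebra \cite{EGV00,Sto15}.

\medskip
\textbf{Contributions.}

For a root at the origin of a system with integer coefficients, we prove
the bound
$$
nh\cdot\min\bigl\{\delta^{O(\log\log\delta)},\;
c_\kappa\,\delta^{\ln\kappa+O(1)}\bigr\}
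$$
for three quantities: the bit size of a local Nullstellensatz identity, the
bit size of the multiplicity structure in any monomial basis, and the
logarithm of the inverse distance to any other root
(Theorem~\ref{thm:main} and Corollary~\ref{cor:size}). The proof works over
number fields. It follows that the multiplicity structure at an exactly
given root can be computed and certified in deterministic almost polynomial
time (Corollary~\ref{cor:cert}). It also follows that the coefficients of a
homogeneous Gr\"obner basis have bit size almost polynomial in the number
of standard monomials (Corollary~\ref{cor:gb}). The main tool is an inverse
of the Macaulay matrix up to an error of small rank, together with a
trade-off between that rank and the bit size.

We then show that the bounds are sharp. There are sparse square systems, of
degree at most $\delta+1$ and with coefficients of $O(\log^2\delta)$ bits,
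whose multiplication matrices have an entry of
$\delta^{(1/2-o(1))\ln\ln\delta}$ bits in every rational basis
(Theorem~\ref{thm:sparse}). Hence no algorithm can write down the
certificate $(\xi,\nu)$ in binary in time polynomial in the input size and
$\delta$. In a fixed number $n$ of variables, the exponent $\ln n-O(1)$
occurs (Theorem~\ref{thm:fixed}). Both families have a second root
correspondingly close to the origin.

The bounds are relative to the size of $\xi$, which can itself be
exponential even for a simple root. We do not determine the implied
constants in the exponents.

\section{Preliminaries}

We write $\log$ for the logarithm in base $2$. Let $\theta\in\C$ be an
algebraic integer of degree $D$, and put $\OO=\Z[\theta]$ and
$\K=\Q(\theta)$. The case $\OO=\Z$ already contains all the difficulties.
Let $x=(x_1,\dots,x_n)$ and $\m=(x_1,\dots,x_n)$.

The elements $\theta^jx^\alpha$ with $0\le j<D$ are called \emph{terms}.
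They form a $\Z$-basis of $\OO[x]$, and $\|\cdot\|$ is the $\ell^1$-norm in
this basis. The norm of a tuple is the sum of the norms of its entries. The
norm of a matrix is the corresponding operator norm, that is, the largest
norm of a column. A minor of size $j$ of a matrix $A$ is at most $\|A\|^j$
in absolute value. Ranks, kernels and images of integer matrices are taken
over $\Q$, and the \emph{corank} is the codimension of the image. The
\emph{bit size} of an element of $\K$ is the largest number of bits in a
numerator or denominator of its coordinates in the basis $(\theta^j)$.

Let $\f=(f_1,\dots,f_N)\in\OO[x]^N$ generate the ideal $I\subset\K[x]$.
After a translation, we assume that the root under study is the origin.
The dimension of
$$
A_k=\K[x]/(I+\m^k)
$$
increases strictly with $k$ until it becomes constant, by Nakayama's lemma.
Thus the root is isolated of multiplicity at most $k$ if and only if
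$\dim A_{k+1}\le k$. We assume that it is isolated of multiplicity
$\delta\ge2$. Its primary component is then $I+\m^\delta$, and its local
algebra is $A_\delta=A_{\delta+1}$. Its breadth $\kappa=\dim A_2-1$
satisfies $1\le\kappa<\delta$.

Given a monomial basis $B$ of $A_\delta$, write
\begin{equation}\label{eq:nu}
x^\beta=\sum_{x^\alpha\in B}\nu_{\alpha,\beta}\,x^\alpha
\quad\text{in }A_\delta .
\end{equation}
The basis of the inverse system dual to $B$ consists of the functionals
$\sum_\beta\nu_{\alpha,\beta}\,\partial^\beta/\beta!$, with derivatives
evaluated at $0$. The entries of the matrices $\mM_1,\dots,\mM_n$ of
multiplication by the variables are among the $\nu_{\alpha,\beta}$. They
are the values of the new variables of \cite{HMS15}.

We set $\lambda=D\delta$, and fix $h\ge1$ such that $\|f_i\|\le2^h$ for all
$i$ and $\|\theta^j\|\le2^h$ for $0\le j\le2D-2$. Then
$\|pq\|\le2^h\|p\|\|q\|$ on $\OO[x]$. We identify $R_k=\OO[x]/\m^k$ with
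the polynomials of degree less than $k$. The \emph{Macaulay matrix}
$C_k=C_k(\f)$ is the integer matrix of
$$
R_k^N\to R_k,\qquad a\mapsto a\cdot\f=\sum_i a_if_i .
$$
Its norm is at most $2^{2h}$, and its corank is $D\dim A_k\le\lambda$.

We use the following two results.

\begin{lemma}[Siegel]\label{lem:siegel}
A system of at most $m$ homogeneous linear equations in $2m$ unknowns, with
integer coefficients bounded by $H\ge1$, has a non-zero integer solution
with entries bounded by $2mH$.
\end{lemma}

\begin{lemma}[Eakin--Sathaye \cite{ES76}]\label{lem:es}
Let $J$ be an ideal of a Noetherian local ring with infinite residue field,
and let $t,r\ge1$. If $J^t$ is generated by fewer than $\binom{t+r}{r}$
elements, then $J^t=(y_1,\dots,y_r)J^{t-1}$ for some $y_1,\dots,y_r\in J$.
\end{lemma}

We also use the fact that a non-zero polynomial of degree at most $k$ is
non-zero at some point with coordinates in $\{0,\dots,k\}$.

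\section{Inverses up to small rank}\label{sec:inv}

A Macaulay matrix is large, but its corank is small. We shall build an
inverse for it in stages, and take determinants only on the small part that
has not yet been inverted. In this section $C$ is any integer matrix, and a
scalar stands for that multiple of the identity.

\begin{definition}
An \emph{$(m,\eta)$-inverse} of $C$ is a pair $(\Delta,G)$, with $\Delta$ a
positive integer and $G$ an integer matrix, such that
$$
\rank(\Delta-CG)\le m
\quad\text{and}\quad
\max\{2,\Delta,\|G\|,\|C\|\}\le2^\eta .
$$
Its \emph{error} is $E=\Delta-CG$. It is \emph{exact} if $\ker E=\im C$.
\end{definition}

Note that $\|E\|\le2^{3\eta}$. We always have $\ker E\subset\im C$. So the
inverse is exact as soon as $\rank E$ is at most the corank of $C$.

A nilpotent error can be removed without increasing the rank.

\begin{lemma}[Lifting]\label{lem:lift}
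Suppose that $\Delta-CG=E+Z$, where $\Delta$ is a positive integer, the
matrices are integral, $\rank E\le m$ and $Z^k=0$. If $2$, $\Delta$,
$\|G\|$, $\|C\|$ and $\|Z\|$ are at most $2^\eta$, then $C$ has an
$(m,2k\eta)$-inverse.
\end{lemma}
\begin{proof}
Let $Y=\sum_{j<k}\Delta^{k-1-j}Z^j$. Then $(\Delta-Z)Y=\Delta^k$, so
\begin{equation}\label{eq:lift}
\Delta^k-C(GY)=EY .
\end{equation}
Moreover $\|GY\|\le k2^{k\eta}\le2^{2k\eta}$.
\end{proof}

The next lemma says that allowing an error of rank $3\tau$ divides the bit
size of an inverse by about $\tau$.

\begin{lemma}\label{lem:matrix}
Let $A$ be a non-singular $\rho\times\rho$ integer matrix. Let $\tau\ge1$
and $L\ge2$ be integers with $L^\tau\ge\|A\|^\rho$. There are a positive
integer $a\le L$ and an integer matrix $X$, with entries bounded by
$L^2+2\tau L$, such that $\rank(aA^{-1}-X)\le3\tau$.
\end{lemma}
\begin{proof}
Put $Y=A^{-1}$ and $d=|\det A|$. By Jacobi's formula, $d$ times a minor of
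$Y$ is, up to sign, a minor of $A$. It is therefore an integer bounded by
$L^\tau$.

We first remove the large entries. Among the square submatrices of $Y$,
including the empty one, choose $Y_0$ of size $j$ that maximizes
$|\det Y_0|\,L^{-j}$. Then $L^j\le|\det Y_0|\le L^\tau$, so $j\le\tau$. Let
$Y'$ be the Schur complement of $Y_0$ in $Y$, padded with zero rows and
columns, so that $\rank(Y-Y')=j$. Each non-zero minor of $Y'$ of size $i$
is, up to sign, a minor of $Y$ of size $i+j$ divided by $\det Y_0$. By
maximality, the entries of $Y'$ are bounded by $L$. Also, all minors of
$Y'$ lie in $\frac1{d'}\Z$, where $d'=d\,|\det Y_0|\le L^\tau$.

Next we remove the large denominators. The covolume of the lattice
$\Z^\rho+Y'\Z^\rho$ is an integer combination of maximal minors of
$(\mathrm{Id}\mid Y')$, so it is at least $1/d'$. Hence
$\Gamma=(\Z^\rho+Y'\Z^\rho)/\Z^\rho$ has order at most $L^\tau$. Write
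$\Gamma=\bigoplus_{i\ge1}(\Z/d_i)\,g_i$ with $d_{i+1}\mid d_i$ and $d_i=1$
for large $i$. Then $a=d_{\tau+1}$ is at most $L$, and $a\Gamma$ lies in
the subgroup generated by $g_1,\dots,g_\tau$.

Expanding in base $L$, every element of this subgroup is a combination,
with coefficients in $\{0,\dots,L-1\}$, of the elements
$$
L^tg_i,\qquad 1\le i\le\tau,\quad 0\le t<\lceil\log_Ld_i\rceil .
$$
There are at most $\tau+\log_L|\Gamma|\le2\tau$ of them. Let the columns of
$U$ be their representatives in $[0,1)^\rho$. We obtain a matrix $V$ with
entries in $\{0,\dots,L-1\}$ such that $X=aY'-UV$ is integral. The entries
of $X$ have the stated bound, and $aY-X=a(Y-Y')+UV$ has rank at most
$3\tau$.
\end{proof}

\begin{proposition}[Compression]\label{prop:comp}
Suppose that $C$ has corank $c$ and an $(m,\eta)$-inverse, with $m\ge1$.
Then $C$ has
\begin{itemize}
\item[(a)] an exact $(c,O(m\eta))$-inverse;
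\item[(b)] a $(c+3\tau,\,O(m\eta/\tau+\log m))$-inverse, for each integer
$1\le\tau\le m$.
\end{itemize}
The implied constants are absolute. In particular, they do not depend on
the size of $C$.
\end{proposition}
\begin{proof}
Let $(\Delta,G)$ be the given inverse and $E$ its error. The matrix
$F=EC=C(\Delta-GC)$ has rank $\rho$ with $\rank E-c\le\rho\le m$. If
$\rho=0$ there is nothing to prove. Otherwise let $A=S_1FS_2$ be a
non-singular $\rho\times\rho$ submatrix, where $S_1$ selects rows and $S_2$
selects columns. We have $\|A\|\le2^{4\eta}$.

The matrix $\Pi=FS_2A^{-1}S_1$ is a projector onto $\im F\subset\im E$.
Therefore $(1-\Pi)E$ has rank $\rank E-\rho\le c$. For a positive integer
$a$ and an integer matrix $X$, put
$$
G'=aG+(\Delta-GC)S_2XS_1E .
$$
Then
$$
a\Delta-CG'=aE-FS_2XS_1E=a(1-\Pi)E+FS_2(aA^{-1}-X)S_1E ,
$$
which has rank at most $c+\rank(aA^{-1}-X)$. For (a), take $a=|\det A|$ and
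$X=aA^{-1}$. For (b), use Lemma~\ref{lem:matrix} with
$L=\lceil2^{4m\eta/\tau}\rceil$.
\end{proof}

\section{The size of the multiplicity structure}\label{sec:upper}

We now apply these two operations to Macaulay matrices. Observe that an
$(m,\eta)$-inverse of $C_K$ gives, by truncation, an $(m,\eta)$-inverse of
$C_k$ for every $k\le K$. We begin by eliminating the regular part of the
system.

\begin{lemma}\label{lem:breadth}
There is a system $\mathbf g$ over $\OO$ in $\kappa$ variables, with
$\log\|g_i\|=O(n\lambda h)$ and a root of multiplicity $\delta$ at the
origin, such that an $(m,\eta)$-inverse of $C_{\delta+1}(\mathbf g)$ yields
an $(m,O(\eta+n\lambda h))$-inverse of $C_{\delta+1}(\f)$.
\end{lemma}
\begin{proof}
We may assume $\kappa<n$. Put $k=\delta+1$ and $C=C_k(\f)$. Choose an
invertible block of size $n-\kappa$ in the Jacobian at $0$. Call its
variables $u$ and the others $z$. Cramer's rule over $\Z$ gives a positive
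integer $a$ and vectors $c_i\in\OO^N$, of logarithmic norm $O(nDh)$, such
that $c_i\cdot\f-au_i$ has no term that is a constant multiple of a
$u$-variable.

Let $\pi$ be the substitution $u=0$. Define $G_0$ to be zero on terms free
of $u$. Write every other term as $wu_i$ with $i$ minimal, and set
$G_0(wu_i)=wc_i$. Give weight $1$ to the $u$-variables and weight $2$ to
the $z$-variables. Then $a-CG_0=a\pi+Z$, where $Z$ strictly increases the
weight. So $Z^{2k}=0$, and \eqref{eq:lift} gives an identity
$$
\Delta_0-CG_1=\Phi ,
$$
in which all logarithmic norms are $O(n\lambda h)$. Here $\Phi$ takes its
values in $\OO[z]/\m^k$, and $CG_1$ takes its values in the ideal $J$
generated by the $c_i\cdot\f$.

Put $g_i=\Phi(f_i)$. By the implicit function theorem, the map
$\K[z]/\m^k\to\K[x]/(J+\m^k)$ is an isomorphism. It sends $g_i$ to
$\Delta_0f_i$. Hence $\K[z]/((\mathbf g)+\m^k)\cong A_k$, and $\mathbf g$
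has multiplicity $\delta$ at the origin.

Since $g_i=\Delta_0f_i-(G_1f_i)\cdot\f$ in $R_k$, we have
$C_k(\mathbf g)=CW$ for an integer matrix $W$ of logarithmic norm
$O(n\lambda h)$. If $(\Delta,G)$ is an inverse of $C_k(\mathbf g)$ with
error $E$, then
$$
\Delta\Delta_0-C(\Delta G_1+WG\Phi)=E\Phi .
$$
This proves the lemma.
\end{proof}

\subsection{Adding variables}

For the uniform bound we start from a small linear section and restore the
variables in blocks. A generic section of large codimension has a small
nil-index, and this allows very large blocks.

\begin{proposition}\label{prop:uniform}
If $n<\delta$, then $C_{\delta+1}$ has a
$(\lambda,\,\lambda^{O(\log\log3\delta)}h)$-inverse.
\end{proposition}
\begin{proof}
We may discard the terms of $\f$ of degree greater than $\delta$. Put
$t_0=\delta$. For $1\le r\le n$, let $t_r$ be the least $t\ge1$ with
$\binom{t+r}{r}>\delta$. Then $t_r\le\delta$.

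\emph{Choice of coordinates.} Apply Lemma~\ref{lem:es} to the maximal ideal
of $A_\delta$. For each $r$ it gives linear forms $\ell_1,\dots,\ell_r$
whose multiples span the piece of degree $t_r$ of the associated graded
ring. This spanning property follows from the non-vanishing of one minor,
which is a non-zero polynomial of degree at most $\delta$ in the
coefficients of the $\ell_i$. The product of these minors and of
$\det(\ell_1,\dots,\ell_n)$ has degree at most $n(\delta+1)<\delta^2$. So
there is an invertible matrix $L$, with entries in $\{0,\dots,\delta^2\}$,
whose first $r$ rows have the spanning property for every $r$.

Let $\sigma$ be the substitution $x\mapsto\mathrm{adj}(L)x$ on
$R_{\delta+1}$. Both $\sigma$ and $|\det L|^\delta\sigma^{-1}$ are
integral, of logarithmic norm $\delta^{O(1)}$. Changing coordinates by
$\sigma$, and transporting an inverse back, therefore adds $\delta^{O(1)}$
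to $h$ and to $\eta$. So we may assume that
\begin{equation}\label{eq:section}
\m^{t_r}\subset I+(x_1,\dots,x_r)+\m^{t_r+1}\qquad(0\le r\le n).
\end{equation}
Let $\f^{(r)}$ be the restriction of $\f$ to $x_1=\dots=x_r=0$, and
$C^{(r)}_k$ its Macaulay matrices. All of them have corank at most
$\lambda$.

\emph{One step.} Let $r<r'\le n$ and $t=t_r$, and assume that
\begin{equation}\label{eq:step}
\binom{t+r'}{t}\le\delta^{12}.
\end{equation}
We claim that a $(\lambda,\eta)$-inverse $(\Delta,G)$ of
$C^{(r')}_{\delta+1}$, with $\eta\ge2h$, yields a
$(\lambda,\lambda^{O(1)}\eta)$-inverse of $C^{(r)}_{\delta+1}$.

Let $E$ be its error and $z=(x_{r+1},\dots,x_{r'})$. For a term $w$ in the
last $n-r'$ variables, put $G'(z^\beta w)=z^\beta Gw$ and
$E'(z^\beta w)=z^\beta Ew$, modulo $\m^{t+1}$. As $\f^{(r)}-\f^{(r')}$
vanishes at $z=0$, we have
$$
\Delta-C^{(r)}_{t+1}G'=E'+Z ,
$$
where $Z$ strictly increases the degree in $z$. By \eqref{eq:step},
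$\rank E'\le\lambda\delta^{12}$. Lemma~\ref{lem:lift} and
Proposition~\ref{prop:comp}(a) now give an exact
$(\lambda,\lambda^{O(1)}\eta)$-inverse $(\Delta_1,G_1)$ of $C^{(r)}_{t+1}$.
Let $E_1$ be its error.

By exactness and \eqref{eq:section}, $E_1$ vanishes on the terms of degree
$t$. Write each term of larger degree as $x^\gamma w$ with $\deg w=t$.
Extend $G_1$ by $x^\gamma w\mapsto x^\gamma G_1w$, and extend $E_1$ by
zero. Then $\Delta_1-C^{(r)}_{\delta+1}G_1-E_1$ sends each term to terms of
larger degree. A second use of Lemma~\ref{lem:lift} proves the claim.

\emph{The number of steps.} Condition \eqref{eq:step} holds for
$(r,r')=(0,1)$. For $r\ge1$, the minimality of $t=t_r$ gives
$$
\binom{t+r}{t}=\frac{t+r}{t}\binom{t-1+r}{r}\le(1+r)\delta\le\delta^2 .
$$
Since $\binom{t+2r}{t}\le\binom{t+r}{t}^2$, the condition holds whenever
$r'\le2r$.

Now let $\ell=\lfloor\log\delta\rfloor+1$ and $r\ge\ell^2$. Then
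$\binom{\ell+r}{\ell}\ge2^\ell>\delta$, so $t\le\ell\le\sqrt r$. It follows
that $r^{t/2}\le(r/t)^t\le\binom{t+r}{t}\le\delta^2$, and
$$
\binom{t+r^2}{t}\le(r^2+1)^t\le r^{3t}\le\delta^{12}.
$$
In this range the condition holds whenever $r'\le r^2$.

Doubling until $\ell^2$ is reached, and then squaring, we pass from $r=0$
to $r=n<\delta$ in $O(\log\log3\delta)$ steps. The matrix
$C^{(n)}_{\delta+1}$ has $D\le\lambda$ rows, so $(1,0)$ is a
$(\lambda,2h)$-inverse of it. We apply the claim along the steps in reverse
order.
\end{proof}

\subsection{Increasing the order}

For fixed $n$ we keep all the variables and increase the order instead.
Once the order passes $\lambda^{1/s}$, we can find small relations that
make the local algebra finite over $s-1$ of the variables. After that
point, the rank of the error grows only with exponent $s-1$. For
$1\le s\le n$, put
$$
k_s=\lceil s(8\lambda)^{1/s}\rceil,\qquad K_s=nk_s+1 .
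$$
Constants implied by $O_n$ depend only on $n$.

\begin{proposition}\label{prop:growth}
Let $2\le s\le n$. Suppose that $C_{K_s}$ has a $(4\lambda,\eta)$-inverse
with $\eta\ge h+\log\lambda$. Then, for every $K\ge1$, the matrix $C_K$ has
a $(4\lambda,\eta')$-inverse with
$$
\eta'=O_n\bigl(K^4(1+K/k_s)^{s-1}\eta\bigr).
$$
\end{proposition}
\begin{proof}
We may assume $K>K_s$. Let $(\Delta,G)$ be the given inverse and $E$ its
error. Put $k=k_s$ and $r=s-1$.

\emph{Small relations.} Let $z^{(1)}$ be the last $r$ variables. For
$i=1,\dots,n-r$, we construct a form $q_i$ and a vector
$\gamma_i\in\{0,\dots,k\}^r$, and we set $z^{(i+1)}=z^{(i)}-\gamma_ix_i$.

There are at least $(k/s)^s\ge8\lambda$ monomials of degree at most $k$ in
the $s$ independent linear forms $(x_i,z^{(i)})$. Each has norm at most
$(nk+1)^k$. Since $\rank E\le4\lambda$, Lemma~\ref{lem:siegel} gives a
non-zero integer combination $p$ of them with $Ep=0$ and
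$\log\|p\|=O_n(k^2\eta)$. Let $q_i\in\Z[x_i,z^{(i)}]$ be the lowest
non-zero homogeneous part of $\Delta p$, and let $c_i=Gp$. As
$\Delta p-c_i\cdot\f\in\m^{K_s}$ and $\deg q_i\le k<K_s$, we have
\begin{equation}\label{eq:q}
q_i-c_i\cdot\f\in\m^{\deg q_i+1}.
\end{equation}
Choose $\gamma_i$ so that $a_i=q_i(1,\gamma_i)\ne0$.

Now use the coordinates $(x_1,\dots,x_{n-r},y)$, where $y=z^{(n-r+1)}$.
This substitution and its inverse are integral, of norm at most $(nk+1)^K$
on $R_K$. It is therefore enough to construct the inverse in these
coordinates. In them, all our data, taken modulo $\m^K$, have logarithmic
norm $O_n(K^2\eta)$. The form $q_i$ involves only $x_i,\dots,x_{n-r},y$,
and its coefficient of $x_i^{\deg q_i}$ is $a_i$.

\emph{Division.} Put $a=\prod_i|a_i|^K$. For $|\alpha|<K$, divide
$ax^\alpha$ by $q_1$ with respect to $x_1$, then divide the remainder by
$q_2$ with respect to $x_2$, and so on. Each division takes at most $K$
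steps and does not increase the degrees in the earlier variables. In the
last remainder, factor out the $k$-th powers of the $y$-variables. This
gives a homogeneous identity over $\Z$,
$$
ax^\alpha=\sum_ib_iq_i+\sum_\beta y^{k\beta}w_\beta ,
$$
where $w_\beta$ has degree less than $k$ in each variable. In particular
$\deg w_\beta<K_s$. The tuples $(b_i)$ and $(w_\beta)$ have logarithmic
norm $O_n(K^3\eta)$. Define, modulo $\m^K$,
\begin{align*}
G'(\theta^jx^\alpha)&=\Delta\sum_i\theta^jb_ic_i
 +\sum_\beta y^{k\beta}G(\theta^jw_\beta),\\
E'(\theta^jx^\alpha)&=\sum_\beta y^{k\beta}E(\theta^jw_\beta).
\end{align*}
The image of $\theta^jx^\alpha$ under $Z=a\Delta-C_KG'-E'$ is a sum of the
elements $\Delta\theta^jb_i(q_i-c_i\cdot\f)$ and of elements of
$y^{k\beta}\m^{K_s}$ with $w_\beta\ne0$. All of these lie in
$\m^{|\alpha|+1}$, by \eqref{eq:q} and because $\deg w_\beta<K_s$. Hence
$Z^K=0$.

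The image of $E'$ lies in the sum of the spaces $y^{k\beta}\im E$ with
$k|\beta|<K$. So
$\rank E'\le m:=4\lambda(1+\lfloor K/k\rfloor)^r$. By
Lemma~\ref{lem:lift}, $C_K$ has an $(m,O_n(K^4\eta))$-inverse.
Proposition~\ref{prop:comp}(b) with $\tau=\lambda$ finishes the proof.
\end{proof}

We can now prove the upper bound.

\begin{theorem}\label{thm:main}
There are an absolute constant $c$, and constants $c_\kappa$ depending only
on $\kappa$, with the following property. If $\f\in\OO[x]^N$ has an
isolated root of multiplicity $\delta\ge2$ and breadth $\kappa$ at the
origin, then $C_{\delta+1}$ has an exact $(\lambda,\eta)$-inverse with
\begin{equation}\label{eq:main}
\eta\le nh\cdot\min\bigl\{\lambda^{c\log\log3\delta},\;
c_\kappa\,\lambda^{\ln\kappa+c}\bigr\},\qquad\lambda=D\delta .
\end{equation}
\end{theorem}
\begin{proof}
The corank of $C_{\delta+1}$ is $\lambda$, so every
$(\lambda,\eta)$-inverse is exact. By Lemma~\ref{lem:breadth} we may assume
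$n=\kappa<\delta$, at the cost of replacing $h$ by $O(n\lambda h)$. The
first bound is then Proposition~\ref{prop:uniform}.

For the second bound, note that $C_{K_n}$ has $O_n(D\lambda)$ rows.
Proposition~\ref{prop:comp}(b), applied to $(\Delta,G)=(1,0)$ with
$\tau=\lambda$, gives it a $(4\lambda,O_n(\lambda h))$-inverse. Let $s$ run
through $n$ and then through the squares less than $n$, in decreasing
order. To pass from $s$ to the next value $j^2$, apply
Proposition~\ref{prop:growth} with $K=K_{j^2}=O_n(\lambda^{1/j^2})$. Since
$s\le(j+1)^2$, this multiplies $\eta$ by $O_n(1)$ times a power of
$\lambda$ with exponent
$$
\frac4{j^2}+(s-1)\Bigl(\frac1{j^2}-\frac1s\Bigr)
\le\frac4{j^2}+\frac s{j^2}-1\le\frac2j+\frac5{j^2}.
$$
The sum of these exponents over $1\le j<\sqrt n$ is at most $\ln n+11$. We
end at the order $K_1\ge\delta+1$. Truncation and
Proposition~\ref{prop:comp}(a) cost one more factor $O(\lambda)$.
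\end{proof}

\subsection{Heights, separation and certification}

\begin{corollary}\label{cor:size}
Let $\eta$ be as in Theorem~\ref{thm:main}.
\begin{itemize}
\item[(i)] There is a positive integer $\Delta\le2^\eta$ such that every
$p\in\OO[x]$ in the primary component of the origin satisfies
$\Delta p\equiv a\cdot\f \pmod{\m^{\delta+1}}$ for some $a\in\OO[x]^N$ with
$\|a\|\le2^\eta\|p\|$.
\item[(ii)] For every monomial basis $B$, the coefficients
$\nu_{\alpha,\beta}$ in \eqref{eq:nu} have bit size $O(\lambda\eta)$.
\item[(iii)] Every root $\zeta\in\C^n\setminus\{0\}$ of $\f$, isolated or
not, satisfies $\|\zeta\|_\infty\ge2^{-\eta-3h}$.
\end{itemize}
\end{corollary}
\begin{proof}
Let $(\Delta,G)$ be the exact inverse and $E$ its error. For (i), we have
$Ep=0$ and we take $a=Gp$.

For (ii), exactness shows that \eqref{eq:nu} is equivalent to its image
under $E$. So the rational coordinates of the $\nu_{\alpha,\beta}$ express
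$Ex^\beta$ in terms of the $\lambda$ independent vectors
$E(\theta^jx^\alpha)$, $x^\alpha\in B$. By Cramer's rule they are quotients
of integers bounded by $\|E\|^\lambda\le2^{3\lambda\eta}$.

For (iii), we may assume $\|\zeta\|_\infty=|\zeta_i|\le1$. By (i), the
polynomial $\Delta x_i^\delta-a\cdot\f$ lies in $\m^{\delta+1}$, and its
norm is at most $2^{\eta+2h}$. For $j<D$ we have $|\theta^j|\le2^h$,
because $\theta^j$ is an eigenvalue of multiplication by $\theta^j$ on
$\OO$. Evaluating at $\zeta$ gives
$|\zeta_i|^\delta\le2^{\eta+3h}|\zeta_i|^{\delta+1}$.
\end{proof}

The algorithm in the next proof is a form of the integration method
\cite{Mou97,MM11}. The new point is the bound on its bit complexity.

\begin{corollary}\label{cor:cert}
Suppose that we are given $\f\in\Z[x]^N$ as lists of monomials with their
coefficients, the minimal polynomial of $\theta$, a point $\xi\in\K^n$ and
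an integer $\delta\ge2$. Let $S$ be the bit length of this input plus the
largest degree of the $f_i$. In deterministic time
$$
S^{O(1)}(D\delta)^{O(\log\log3\delta)}
$$
one can decide whether $\xi$ is an isolated root of multiplicity $\delta$
and, if it is, compute a monomial basis and the multiplication matrices of
its local algebra.
\end{corollary}
\begin{proof}
Check that $\f(\xi)=0$. After clearing denominators, the system
$\f(\xi+x)$ has $h=S^{O(1)}$. We use the notation of Section~2 for it, but
we do not expand it. Starting from $A_1=\K$, we compute the multiplication
matrices of the algebras $A_k$ in monomial bases.

Giving a functional $\Lambda$ on $\K[x]$ is the same as giving $\Lambda(1)$
and the functionals $\Lambda_i=x_i\cdot\Lambda:p\mapsto\Lambda(x_ip)$,
subject to $x_j\cdot\Lambda_i=x_i\cdot\Lambda_j$. Write
$f_l(\xi+x)=\sum_ix_ig_{li}$ by divided differences. Then
$\Lambda\in A_{k+1}^*$ if and only if all $\Lambda_i$ lie in $A_k^*$ and
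$\sum_i\Lambda_i(g_{li})=0$ for all $l$.

The classes of the $g_{li}$ in $A_k$ are found by evaluating the divided
differences of the input monomials at the multiplication matrices. So
$A_{k+1}^*$ is the solution space of an explicit linear system in
$1+n\dim A_k$ unknowns, and $x_i$ acts on it by $\Lambda\mapsto\Lambda_i$.
We transpose this action, and extract a monomial basis by multiplying $1$
repeatedly by the variables. One such round takes time polynomial in $S$
and in the size of the matrices of $A_k$.

We stop when the dimension exceeds $\delta$ or stops increasing. This takes
at most $\delta$ rounds and decides the question. Each $A_k$ used as the
input of a round has dimension at most $\delta$. It is the local algebra of
the system obtained by adding all monomials of degree $k$, which has the
same $h$. As \eqref{eq:main} does not depend on the number of equations,
Corollary~\ref{cor:size}(ii) bounds the input of every round.
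\end{proof}

\begin{corollary}\label{cor:gb}
Let $I\subset\Q[x]$ be generated by integer forms of positive degree and
norm at most $2^h$. Fix a monomial order, and let $M\ge2$ be the number of
standard monomials of degree at most $t$. The elements of degree at most
$t$ of the reduced Gr\"obner basis have coefficients of bit size
$nh\,M^{O(\log\log3M)}$.
\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:size}(ii) to $I+\m^{t+1}$, which has multiplicity
$M$, with the standard monomials as a basis.
\end{proof}

\section{Examples}\label{sec:examples}

In this section $\OO=\Z$. We construct systems for which
Corollary~\ref{cor:size} is sharp. A small case shows the mechanism.

\begin{example}
For integers $T,a\ge2$ and $b=a^2$, consider
$$
x_3-Tx_1,\quad x_4-Tx_2,\quad x_2x_1^a-x_1x_3^a,\quad
x_2^{a+1}-x_1x_4^a,\quad x_1^b-x_4x_2^b .
$$
On the plane defined by the linear equations, the next two polynomials are
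$x_1^a(x_2-T^ax_1)$ and $x_2^a(x_2-T^ax_1)$. They cut out a line whose
slope has $a$ times as many bits as $T$, and they contribute at most $a^2$
to the multiplicity. The last polynomial has order $b$ on this line. So
$\delta\le2a^2$, and there is a second root of norm $T^{-a^3}$.
\end{example}

We shall repeat this step along a flag of cones. On a cone of dimension
$r$, equations of degree $M^{1/r}$ add about $M$ to the multiplicity and
multiply the bit size by $M^{1/r}$. Starting from dimension $s$, the total
gain is $M^{H_s}$, where $H_s=1+\frac12+\dots+\frac1s$.

\subsection{A general construction}

Let $s\ge2$, and let $(p_i:q_i)$, $1\le i\le s$, be coordinates on
$(\PP^1)^s$. Let $\varphi=(\varphi_1,\dots,\varphi_n)$ be integer
polynomials that are linear forms in each pair $(p_i,q_i)$ and have no
common zero on $(\PP^1)^s$.

\begin{definition}
A \emph{model of degree $e$} consists of such a map $\varphi$ and the
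following data.
\begin{itemize}
\item A finite set $\Fc$ of integer forms in $x$, of degree at most $2e$,
that vanish at $x=\varphi$. Every solution of $\Fc$ in a local
$\C$-algebra, with some coordinate a unit, must equal $\varphi(p,q)$ for
pairs $(p_i,q_i)$ that each contain a unit.
\item For each $i$, a finite set $\Pc_i$ of pairs $(P,Q)$ of integer forms
of degree $e$, with $P\circ\varphi=p_iu$ and $Q\circ\varphi=q_iu$ for some
polynomial $u$ depending on the pair. For each $i$, these polynomials $u$
must have no common zero on $(\PP^1)^s$.
\end{itemize}
We write $\omega$ for the largest norm of the forms $P$ and $Q$.
\end{definition}

Fix a model and integers $M,T\ge2$. Put $T_1=T$, $b=2nM+1$ and
$$
a_i=\lceil M^{1/(s-i+1)}\rceil,\qquad T_{i+1}=T_i^{a_i}\qquad(1\le i<s).
$$
Thus
\begin{equation}\label{eq:Ts}
\log T_s\ge M^{H_s-1}\log T .
\end{equation}
Let $w=\varphi((1,T_1),\dots,(1,T_s))$. Choose $(P_*,Q_*)\in\Pc_s$ with
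$P_*(w)\ne0$, and an index $l$ with $|w_l|$ maximal. Let $I$ be the ideal
of $\C\{x\}$ generated by $\Fc$ and the polynomials
\begin{equation}\label{eq:gens}
\begin{array}{ll}
Q-TP,&(P,Q)\in\Pc_1,\\[2pt]
Q'P^{a_i}-P'Q^{a_i},&(P,Q)\in\Pc_i,\ (P',Q')\in\Pc_{i+1},\ 1\le i<s,\\[2pt]
g=P_*^b-x_lQ_*^b .&
\end{array}
\end{equation}

We recall four facts about the integral closure $\bar J$ and the
Hilbert--Samuel multiplicity $\mult J$ of an ideal $J\subset\C\{x\}$. In
the last three, $J$ is $\m$-primary. A general reference is \cite{HS06}.
\begin{itemize}
\item[(F1)] A germ that is bounded near $0$ by a constant times the largest
absolute value of the generators of $J$ lies in $\bar J$ \cite{LT08}.
\item[(F2)] $\mult J=\mult\bar J\le n!\,\dim\C\{x\}/\bar J$ (Lech
\cite{Lech60}).
\item[(F3)] A system of $n$ general linear combinations of the generators
of $J$ has multiplicity $\mult J$ at $0$. Any $n$ elements of $J$ have
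multiplicity at least $\mult J$. If equality holds, the ideal they generate
has integral closure $\bar J$ (Northcott--Rees, Rees).
\item[(F4)] $\bar J^{\,n}\subset J$ (Brian\c con--Skoda).
\end{itemize}

\begin{lemma}\label{lem:mult}
The ideal $I$ is $\m$-primary, $(Q_*-T_sP_*)^{2M}\in\bar I$, and
$$
\mult I\le n!\left(\binom{n+2e}{n}+s(3e)^sM+3enM\right).
$$
\end{lemma}
\begin{proof}
Put $d_1=2e$, $d_{i+1}=e(a_i+1)$ for $1\le i<s$, and $d_{s+1}=eb$. This
sequence is non-decreasing, and $d_s\le2eM$. For $1\le i\le s$, let $\p_i$
be the homogeneous ideal of polynomials that vanish identically under
$x=\varphi(p,q)$ with $q_j=T_jp_j$ for $j\le i$. Counting monomials in the
other $s-i$ pairs gives
\begin{equation}\label{eq:hilb}
\dim(\C[x]/\p_i)_t\le(t+1)^{s-i}.
\end{equation}

Let $J_i\subset\C[x]$ be generated by $\Fc$ and by the forms in the first
two lines of \eqref{eq:gens} that involve only $\Pc_1,\dots,\Pc_i$. These
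generators have degree at most $d_i$. Let $v\ne0$ be a zero of $J_i$. In
the local ring of $\C[x]/J_i$ at $v$, we have $x=\varphi(p,q)$, and for
each $j$ one of the factors $u$ belonging to $\Pc_j$ is a unit. The first
line of \eqref{eq:gens} gives $q_1=T_1p_1$. If $q_j=T_jp_j$ with $j<i$,
then $p_j$ is a unit, and the second line gives $q_{j+1}=T_{j+1}p_{j+1}$.
Hence $\p_i\subset J_i$ locally at every point other than the origin.

By compactness, a form in $\p_i$ is bounded on the unit sphere by a
constant times the largest absolute value of the generators of $J_i$. If
its degree is at least $d_i$, homogeneity extends this bound to the unit
ball. By (F1), all forms in $\p_i$ of degree at least $d_i$ lie in
$\bar I$.

This applies to $(Q_*-T_sP_*)^{2M}$ and to $Q_*^b-T_s^bP_*^b$. Combining
the latter with $g$, we get $P_*^b(1-T_s^bx_l)\in\bar I$, and so
$P_*^b\in\bar I$. Since $P_*^b$ spans $(\C[x]/\p_s)_{eb}$, it follows that
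$\m^{eb}\subset\bar I$. Using \eqref{eq:hilb} in the degrees
$d_i\le t<d_{i+1}$, we obtain
$$
\dim\C\{x\}/\bar I\le\binom{n+2e}{n}+\sum_{i=1}^{s}d_{i+1}^{\,s-i+1}.
$$
We have $d_{i+1}\le3eM^{1/(s-i+1)}$ for $i<s$, and $d_{s+1}\le3enM$. The
bound follows from (F2).
\end{proof}

\begin{proposition}\label{prop:square}
Let $\delta=\mult I$. Then $\delta\ge eb\ge M$. There is a system $\f$ of
$n$ linear combinations of the generators of $I$, with integer coefficients
between $0$ and $(\delta+1)^n$, such that:
\begin{itemize}
\item[(i)] the origin is an isolated root of multiplicity $\delta$;
\item[(ii)] there is a root $\zeta$ with $\|\zeta\|_\infty=T_s^{-b}$;
\item[(iii)] in every $\Q$-basis of the local algebra at the origin, some
entry of the multiplication matrices has bit size at least
$$
\frac{\log T_s-\delta\log(2\omega)}{3n\delta^3}.
$$
\end{itemize}
\end{proposition}
\begin{proof}
By (F3), $C_{\delta+1}(\f)$ has corank $\delta$ for general coefficients.
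This is witnessed by a minor, of degree at most
$\binom{n+\delta}{n}\le(\delta+1)^n$ in those coefficients. Choose integers
in the stated range at which the minor is non-zero. The multiplicity of
$\f$ is then at most $\delta$. By (F3) it equals $\delta$, and $(\f)$ has
integral closure $\bar I$.

On the line $x=tw$ all generators vanish except $g$, and
$$
g(tw)=P_*(w)^b\,t^{eb}\,(1-tw_lT_s^b).
$$
This gives (ii). It also shows that restriction to the line maps the local
algebra of $\f$ onto $\Q[t]/(t^{eb})$, so $\delta\ge eb$.

For (iii), consider the element $(Q_*-\tau P_*)^{b-1}$ of the local
algebra, as a polynomial in $\tau$. It vanishes at $\tau=T_s$, by
Lemma~\ref{lem:mult} and (F4), since $b-1=2nM$. For other values of $\tau$
it is non-zero, as its image in $\Q[t]/(t^{eb})$ shows.

Suppose that all entries of $\mM_1,\dots,\mM_n$ have bit size at most
$\beta\ge1$. They have a common denominator $\Delta\le2^{n\delta^2\beta}$,
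and $\|\Delta\mM_i\|\le2^{3n\delta^2\beta}$. Substitute
$x_i=\Delta\mM_i$ in the form $(Q_*-\tau P_*)^{b-1}$, whose degree in $x$
is less than $\delta$. Some entry of the result is a non-zero polynomial in
$\Z[\tau]$ with root $T_s$. Its coefficients are bounded by
$(2\omega)^\delta\,2^{3n\delta^3\beta}$. Since $T_s$ divides its lowest
non-zero coefficient, (iii) follows.
\end{proof}

\subsection{A sparse family}

\begin{lemma}\label{lem:model}
For each $s\ge2$ there is a model with $n=2s^2$ and $e=\omega=1$, in which
each $\Pc_i$ consists of $s$ pairs of variables, and $\Fc$ has $O(s^3)$
monomials in total, with coefficients $O(s)$.
\end{lemma}
\begin{proof}
The variables are the coefficients of polynomials $U_i(X)$ and $V_i(X)$ of
degree less than $s$, for $1\le i\le s$. With $L_j=p_j+q_jX$, define
$\varphi$ by
$$
U_i=p_i\prod_{j\ne i}L_j,\qquad V_i=q_i\prod_{j\ne i}L_j .
$$
Let $\Pc_i$ consist of the pairs of corresponding coefficients of $U_i$ and
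$V_i$. The factors $u$ are the coefficients of $\prod_{j\ne i}L_j$, and
they have no common zero. Put $W=U_1+XV_1$. Let $\Fc$ consist of the
$2\times2$ minors of each $2\times s$ coefficient matrix of $(U_i,V_i)$,
and of the coefficients of
$$
U_i+XV_i-W\quad(1\le i\le s),\qquad V_1+\dots+V_s-\frac{dW}{dX}.
$$
These forms vanish at $\varphi$.

Take a solution in a local $\C$-algebra, with a unit coordinate. Over the
residue field we can write $(U_i,V_i)=(p_i,q_i)W_i$ with $(p_i,q_i)\ne0$,
and then $W=L_iW_i$ for all $i$. Some $W_i$ is non-zero, so $W\ne0$, and so
all $W_i$ are non-zero. Over the local algebra, each coefficient matrix
therefore has a unit entry. Since its minors vanish, we can again write
$(U_i,V_i)=(p_i,q_i)W_i$, with a unit in each pair.

Put $\Pi=\prod_jL_j$. From $W=L_iW_i$ and $W'=\sum_iq_iW_i$ we get
$W'\Pi=W\Pi'$. Expand in power series around a complex number at which
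$\Pi$ takes a unit value. Then $W/\Pi$ has derivative zero, so $W=c\,\Pi$
for a constant $c$, which is a unit. The $L_i$ are invertible power series,
so $W_i=c\prod_{j\ne i}L_j$. The solution is $c\,\varphi(p,q)$, and $c$ can
be absorbed in the first pair.
\end{proof}

\begin{theorem}\label{thm:sparse}
For infinitely many $\delta$ there is a square integer system with an
isolated root of multiplicity $\delta$ at the origin, with the following
properties. It has $O(\log\delta)$ variables, degree at most $\delta+1$,
$O(\log^2\delta)$ monomials in each equation, and coefficients of
$O(\log^2\delta)$ bits. In every $\Q$-basis of its local algebra, some
entry of the multiplication matrices has bit size at least
$$
\delta^{(1/2-o(1))\ln\ln\delta}.
$$
It has a root $\zeta\ne0$ for which $\log(1/\|\zeta\|_\infty)$ satisfies
the same lower bound.
\end{theorem}
\begin{proof}
Use the model of Lemma~\ref{lem:model}, with $T=2$ and
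$M=(n!)^{\lceil\ln s\rceil}$, and let $s\to\infty$. By
Lemma~\ref{lem:mult} and Proposition~\ref{prop:square}, we have
$M\le\delta\le M^{1+o(1)}$. Hence $n=2s^2=O(\log\delta)$ and
$\ln\ln\delta=(2+o(1))\ln s$.

The polynomials \eqref{eq:gens} are $O(s^3)$ binomials of degree at most
$b+1\le\delta+1$, with coefficients bounded by $2$. This gives the claims
on the size of the system. Since $H_s\ge\ln s$, the lower bounds follow
from \eqref{eq:Ts} and Proposition~\ref{prop:square}(ii) and (iii).
\end{proof}

\subsection{A fixed number of variables}

\begin{theorem}\label{thm:fixed}
For each $n\ge6$ there is a constant $c'_n>0$ with the following property.
For infinitely many $\delta$ there is a square integer system in $n$
variables, of logarithmic norm at most $h$ for some $h\ge1$, with an
isolated root of multiplicity $\delta$ at the origin and a root
$\zeta\ne0$ such that
$$
\log(1/\|\zeta\|_\infty)\ge c'_n\,\delta^{\ln n-2}\,h .
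$$
In every $\Q$-basis of its local algebra, some entry of the multiplication
matrices has bit size at least $c'_n\,\delta^{\ln n-6}\,h$.
\end{theorem}
\begin{proof}
Let $s=\lfloor n/2\rfloor-1$. Since $n-1\ge2s+1$, a general choice of $n$
integer multilinear forms $\varphi$ embeds the smooth variety $(\PP^1)^s$
in $\PP^{n-1}$. Let $\Fc$ be a set of integer forms that generate the ideal
of the image. A solution of $\Fc$ in a local $\C$-algebra, with a unit
coordinate, is a point of the image. It therefore comes from a point of
$(\PP^1)^s$ over that algebra, as required.

By Serre's vanishing theorem, for large $e$ every rational form of
multidegree $(e,\dots,e)$ is a rational form of degree $e$ in $\varphi$.
Apply this to $p_iu$ and $q_iu$ for all monomials $u$ of the complementary
multidegree, and clear denominators. With $e$ also larger than the degrees
of the forms in $\Fc$, we obtain a model that depends only on $n$.

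Take $T=2^M$ and let $M\to\infty$. The system of
Proposition~\ref{prop:square} has $M\le\delta=O_n(M)$ and $h=O_n(M)$. By
\eqref{eq:Ts}, $\log T_s\ge M^{H_s}$. Parts (ii) and (iii) of that
proposition give lower bounds of order $M^{H_s+1}$ and $M^{H_s-3}$. These
are at least constant multiples of $\delta^{H_s}h$ and $\delta^{H_s-4}h$.
Finally, $H_s\ge\ln(s+1)\ge\ln n-2$.
\end{proof}

These roots have breadth at most $n$. Together with
Corollary~\ref{cor:size}, this shows that for roots of breadth at most
$\kappa$ the optimal exponent of $\delta$ is $\ln\kappa+O(1)$, both for the
size of the multiplicity structure and for the separation.

\end{document}
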